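\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Ques*}{Question}
\newtheorem*{Conj*}{Conjecture}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\numberwithin{Thm}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}

\title[The irreducibility question of Casas-Alvero]{The irreducibility question of Casas-Alvero in every multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection numbers of an irreducible plane curve germ with its higher
order polars depend only on its characteristic exponents. Casas-Alvero asked
whether a germ with the same intersection numbers as an irreducible one must
itself be irreducible, and his conjecture on polynomials and their derivatives
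arose from this question. We answer the question in every multiplicity $n\ge2$.
The answer is yes if $n$ is a prime or $4$, and no in all other cases.

We also prove that the proposed criterion becomes correct in every multiplicity
when it is applied to a sufficiently high power of the equation. Both results
are unconditional. The conjecture on polynomials is not settled here.
\end{abstract}

\maketitle

\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Let $f\in\CC\{x,y\}$ define a germ of plane curve of multiplicity $n\ge2$, in
coordinates such that the line $x=0$ is not tangent to it. We write $f_r$ for
$\partial^rf/\partial y^r$ divided by $r!$. The germ $f_r=0$ is the $r$th
\emph{polar} of $f$, and the intersection numbers
$$
  \pi_f(r)=[f.f_r],\qquad 1\le r\le n,
$$
form the \emph{Pl\"ucker function} of $f$. Casas-Alvero \cite{CA} computed this
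function for an irreducible germ, or \emph{branch}, $\gamma$. If $\gamma$ has
characteristic $(n;m_1,\ldots,m_g)$, and we put $e_0=n$ and
$e_i=\gcd(e_{i-1},m_i)$, then
\begin{equation}\label{eq:branch}
  \pi_\gamma(n)=0,\qquad
  \pi_\gamma(r)-\pi_\gamma(r+1)=m_i\quad\text{for } e_i\le r<e_{i-1}.
\end{equation}
Thus the Pl\"ucker function of a branch is equivalent to its equisingularity
type. Our subject is the following question; see \cite[\S1.3]{Gh1} for its
history.

\begin{Ques*}[Casas-Alvero]
  Suppose that $\pi_f=\pi_\gamma$ for some branch $\gamma$. Must $f$ be
  irreducible?
\end{Ques*}

A positive answer would give a simple numerical criterion of irreducibility.
This was the motivation for the well-known

\begin{Conj*}[Casas-Alvero]
  A complex polynomial of degree $d$ which shares a root with each of its
  derivatives of orders $1,\ldots,d-1$ has only one distinct root.
\end{Conj*}

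Graf von Bothmer, Labs, Schicho and van de Woestijne \cite{BLSW} proved the
Conjecture when $d$ is a prime power or twice a prime power. Further degrees
were added in \cite{DJ,CLO}, and the first open degree is $20$. For general $d$
there are bounds on the dimension of the set of counter-examples \cite{Gh2} and
a conditional proof \cite{Gh1}. We have not found an answer to the Question in
the literature.

We do not prove the Conjecture, nor any new case of it. We settle the problem
from which it came, and it turns out that this can be done without knowing the
Conjecture in general.

\begin{ThmA}
  The Question has a positive answer for all germs of multiplicity $n$ if and
  only if $n$ is a prime or $n=4$.
\end{ThmA}

For example, the germ
\begin{equation}\label{eq:example}
  (y^2-9x^7)\bigl((y^2-x^7)(y^2-9x^7)+x^{11}y\bigr)=0
\end{equation}
has three branches, and it has the same Pl\"ucker function as the branch
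$x=t^6$, $y=t^{21}+t^{22}$. So the proposed criterion fails whether or not the
Conjecture is true. It can, however, be repaired.

\begin{ThmB}
  Let $f$ and $\gamma$ have multiplicity $n$, with $\gamma$ a branch, and let
  $N\ge n^{2n+1}$ be an integer. Then $f^N$ and $\gamma^N$ have the same
  Pl\"ucker function if and only if $f$ is irreducible and has the same
  characteristic as $\gamma$.
\end{ThmB}

For a reducible germ, $\pi_f$ may depend on the equation and on the coordinates.
This does not affect the theorems. Our positive results need their hypothesis
for one choice only, and our counter-examples work for all choices in which
$x=0$ is not tangent to the germ.

Other irreducibility criteria are due to Abhyankar \cite{Ab}, who uses
approximate roots, and to Garc\'ia Barroso and Gwo\'zdziewicz \cite{GG1}, who use
the individual branches of the first polar. Theorem B involves only total
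intersection numbers.

Section \ref{sec:positive} contains the proof of Theorem B and of the positive
half of Theorem A. In Section \ref{sec:counter} we construct counter-examples
from polynomials which share a root with exactly their first few derivatives.
Such polynomials are found in Section \ref{sec:mixing}, by combining real
estimates with reduction modulo a prime. Section \ref{sec:comp} discusses the
smallest example and the computational side.

\subsection*{Notations and definitions.}
For a polynomial $P(X)$ we write $P_r=P^{(r)}/r!$, so that
$P(z+T)=\sum_rP_r(z)T^r$. The coefficient of $T^j$ in a series $F$ is denoted by
$[T^j]F$.

Let $v$ be the order of Puiseux series in $x$. Up to a unit, $f$ is a product of
$n$ factors $y-\alpha$, where the \emph{roots} $\alpha$ are Puiseux series of
positive order. A reduced $f$ is irreducible if and only if all its roots are
conjugate over $\CC((x))$. For $\psi\in\CC\{x,y\}$ we have
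$$
  [f.\psi]=\sum_\alpha v\bigl(\psi(x,\alpha)\bigr).
$$
For these facts, and for the characteristic of a branch, we refer to
\cite{CAbook}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From germs to polynomials and back}\label{sec:positive}

Let $a$ be a Puiseux series of positive order and let $\lambda>0$ be rational.
The \emph{cluster} with centre $a$ and height $\lambda$ is the set $C$ of roots
$\alpha$ of $f$ with $v(\alpha-a)\ge\lambda$. For $\alpha\in C$, let $\bar\alpha$
be the coefficient of $x^\lambda$ in $\alpha-a$. We put
$$
  d=|C|,\qquad P=\prod_{\alpha\in C}(X-\bar\alpha),\qquad
  \sigma=\sum_{\alpha\notin C}v(a-\alpha),
$$
and call $P$ the \emph{polynomial of the cluster}. The following observation is
standard; compare \cite[\S3]{GG2}.

\begin{Lem}\label{lem:cluster}
  For $\alpha\in C$, $N\ge1$ and $1\le r\le dN$ we have
  $$
    v\bigl((f^N)_r(x,\alpha)\bigr)\ge N\sigma+(dN-r)\lambda,
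  $$
  with equality if and only if $(P^N)_r(\bar\alpha)\ne0$.
\end{Lem}

\begin{proof}
  The substitution $y=a+x^\lambda X$ turns $f$ into a nonzero constant times
  $x^{\sigma+d\lambda}(P(X)+\cdots)$, where the omitted terms have positive
  order in $x$. Take the $N$th power and use
  $\partial/\partial y=x^{-\lambda}\partial/\partial X$.
\end{proof}

The next statement extends formula \eqref{eq:branch}, which is the case $N=1$.

\begin{Prop}\label{prop:branch}
  Let $\gamma$ be a branch of characteristic $(n;m_1,\ldots,m_g)$. Then
  $\pi_{\gamma^N}(r)=\infty$ for $r<N$, and for $e_iN\le r\le e_{i-1}N$ we have
  $$
    \pi_{\gamma^N}(r)=N^2\sum_{j<i}(e_{j-1}-e_j)m_j+N(e_{i-1}N-r)m_i.
  $$
\end{Prop}

\begin{proof}
  The first assertion is clear. A root $\alpha$ of $\gamma$ satisfies
  $v(\alpha-\alpha')=m_j/n$ for exactly $e_{j-1}-e_j$ roots $\alpha'$. The
  cluster with centre $\alpha$ and height $m_i/n$ has $e_{i-1}$ elements, and
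  after rescaling its polynomial is $((1+X)^k-1)^{e_i}$, where $k=e_{i-1}/e_i$.
  The $N$th power of this polynomial has positive coefficients in all degrees
  from $e_iN$ to $e_{i-1}N$. So equality holds in Lemma \ref{lem:cluster}, and
  we sum over the $nN$ roots of $\gamma^N$.
\end{proof}

Now assume that $\pi_{f^N}=\pi_{\gamma^N}$ for some $N\ge1$. Since
$\pi_{f^N}(N)$ is finite, $f$ is reduced. We try to prove the following
statements in turn:
$$
  (H_i)\qquad\text{the roots of $f$ are partitioned into $n/e_i$ conjugate
  clusters of size $e_i$.}
$$
Statement $(H_0)$ is trivial, and $(H_g)$ says that $f$ is irreducible.

Suppose that $(H_{i-1})$ holds, and write $d=e_{i-1}$, $e=e_i$ and $k=d/e$. Let
$C$ be one of the clusters. Its stabiliser in the Galois group has index $n/d$,
so it has fixed field $\CC((x^{d/n}))$. As centre of $C$ we take the mean $a$ of
its elements, which lies in this field, and as height we take
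$\lambda=\min_{\alpha\in C}v(\alpha-a)$. The roots of the resulting polynomial
$P$ have sum $0$ and are not all $0$. In particular, $P$ has at least two
distinct roots.

\begin{Prop}\label{prop:step}
  In this situation, assume that $P^N$ is coprime to $(P^N)_r$ for at least one
  $r$ with $1\le r<dN$. Then the following hold.
  \begin{enumerate}
    \item For $1\le r\le dN$, the polynomials $P^N$ and $(P^N)_r$ are coprime if
      and only if $r\ge eN$.
    \item If $P$ has a root of multiplicity at least $e$, then $(H_i)$ holds.
  \end{enumerate}
\end{Prop}

\begin{proof}
  We sum Lemma \ref{lem:cluster} over $C$ and its conjugates. As equality holds
  for $r=dN$, we obtain
  \begin{equation}\label{eq:lowerf}
    \pi_{f^N}(r)-\pi_{f^N}(dN)\ge N(dN-r)\,n\lambda,
  \end{equation}
  with equality if and only if $P^N$ and $(P^N)_r$ are coprime. By Proposition
  \ref{prop:branch}, the same left hand side satisfies
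  \begin{equation}\label{eq:lowerg}
    \pi_{\gamma^N}(r)-\pi_{\gamma^N}(dN)\ge N(dN-r)\,m_i,
  \end{equation}
  with equality if and only if $r\ge eN$. Taking $r=dN-1$ gives
  $m_i\ge n\lambda$, and taking the $r$ of the hypothesis gives
  $n\lambda\ge m_i$. Hence \eqref{eq:lowerf} and \eqref{eq:lowerg} are the same
  inequality, which proves (1).

  We have $(P^N)_{dN-1}=dNX$, so $P(0)\ne0$ by (1). Since $\lambda=m_i/n$ and
  $\gcd(d,m_i)=e$, the stabiliser of $C$ acts on $x^\lambda$ through the full
  group of $k$th roots of unity. This group therefore permutes the roots of $P$,
  and $P$ is a polynomial of degree $e$ in $X^k$. Under the assumption of (2) it
  follows that $P=(X^k-c)^e$ with $c\ne0$. Then $C$ splits into $k$ conjugate
  clusters of size $e$.
\end{proof}

For $N=1$, the hypothesis of the Proposition is exactly what the Conjecture
provides.

\begin{Prop}\label{prop:positive}
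  Suppose that $\pi_f=\pi_\gamma$, that $e_1\le2$, and that the Conjecture holds
  in degree $n$. Then $f$ is irreducible.
\end{Prop}

\begin{proof}
  The degrees $d$ which occur are $n$ and possibly $2$, and the Conjecture is
  trivial in degree $2$. So Proposition \ref{prop:step} applies at each step. If
  $e=1$, the assumption of (2) is automatic. If $e=2$, then by (1) the
  polynomials $P$ and $P_1$ have a common root, so $P$ has a multiple root.
\end{proof}

For large $N$ we can do without the Conjecture. The proof of the following lemma
is a quantitative form of the classical argument that a product of polynomially
recursive sequences is polynomially recursive \cite{St}.

\begin{Lem}\label{lem:powers}
  Let $P\in\CC[X]$ be monic of degree $d$, let $\mu<d$ be the largest
  multiplicity of a root, and let $N\ge d^{2d+1}$. Then $P^N$ is coprime to
  $(P^N)_r$ for some $r$ with $\mu N\le r<(\mu+1)N$.
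\end{Lem}

\begin{proof}
  For a root $z$ of multiplicity $\mu_z$, write $P(z+T)=T^{\mu_z}H(T)$ and
  $F=P(z+T)^N=\sum_rc_z(r)T^r$. Then $THF'=N(\mu_zH+TH')F$, with $H(0)\ne0$ and
  $\deg H<d$. Comparing the coefficients of $T^{r+1}$, we see that the column
  vectors $\mathbf c_z(r)=(c_z(r),\ldots,c_z(r-d+1))$ satisfy
  $$
    (r+1-\mu_zN)\,\mathbf c_z(r+1)=A_z(r)\,\mathbf c_z(r),
  $$
  where the entries of the matrix $A_z(t)$ are polynomials of degree at most
  $1$.

  Let $\mathbf c(r)$ and $A(t)$ be the tensor products of these vectors and
  matrices over the distinct roots $z$. They have size $D\le d^d$, and the
  entries of $A$ have degree at most $d$. For $r\ge\mu N$, the vector
  $A(r)\mathbf c(r)$ equals $\mathbf c(r+1)$ up to a nonzero factor. The first
  entry of $\mathbf c(r)$ is
  $$
    c(r)=\prod_z(P^N)_r(z).
  $$
  We have $c(dN)=1$, and we must find $r$ in the stated range with $c(r)\ne0$.

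  Define row vectors by $\mathbf w_0=(1,0,\ldots,0)$ and
  $\mathbf w_{j+1}(t)=\mathbf w_j(t+1)A(t)$. For $r\ge\mu N$, the number
  $\mathbf w_j(r)\mathbf c(r)$ equals $c(r+j)$ up to a nonzero factor. Let
  $\rho\le D$ be minimal such that $\mathbf w_\rho$ lies in the $\CC(t)$-span of
  $\mathbf w_0,\ldots,\mathbf w_{\rho-1}$. By induction, this span contains
  every $\mathbf w_j$. Choose a nonzero maximal minor $\delta(t)$ of the matrix
  with rows $\mathbf w_0,\ldots,\mathbf w_{\rho-1}$. By Cramer's rule, every
  $\delta\,\mathbf w_j$ is a combination of these rows with polynomial
  coefficients.

  The degree of $\delta$ is at most $d\binom D2$, so there is an integer $r_0$
  with $\delta(r_0)\ne0$ and $\mu N\le r_0\le\mu N+d\binom D2$. Note that
  $r_0+\rho\le\mu N+dD^2\le(\mu+1)N\le dN$. If $c(r_0),\ldots,c(r_0+\rho-1)$
  were all zero, then $c(r_0+j)$ would be zero for every $j\ge0$, contradicting
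  $c(dN)=1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
  One implication is Proposition \ref{prop:branch}. For the other, assume
  $(H_{i-1})$ and let $P$ be as above. Lemma \ref{lem:powers} gives an
  $r<(\mu+1)N\le dN$ for which $P^N$ and $(P^N)_r$ are coprime. By part (1) of
  Proposition \ref{prop:step} we have $r\ge eN$, and hence $\mu\ge e$. Part (2)
  now gives $(H_i)$. Thus $f$ is irreducible, and by Proposition
  \ref{prop:branch} its characteristic is that of $\gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counter-Examples in Composite Multiplicity}\label{sec:counter}

When $N=1$ and $e\ge3$, part (1) of Proposition \ref{prop:step} does not force a
root of multiplicity $e$. To exploit this, let $k\ge2$ and $e\ge3$, let $b>0$ be
real, and put
$$
  P=(X^k-1)(X^k-1-b)^{e-1},\qquad\theta=(1+b)^{1/k}>1.
$$
With $u=(1+T)^k-1$ we have $P(1+T)=u(u-b)^{e-1}$. We write
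$$
  u=kT\phi,\qquad\phi=\sum_i\kappa_iT^i,\qquad
  \kappa_i=\frac1k\binom k{i+1},\qquad\kappa=\kappa_1=\frac{k-1}2,
$$
and note that $\kappa_2\le\frac23\kappa^2$. At the multiple root we have
$P(\theta+T)=\tilde u^{e-1}(\tilde u+b)$, with $\tilde u=(\theta+T)^k-\theta^k$.
Hence $P_r(\theta)=0$ for $r<e-1$, and $P_r(\theta)>0$ for $e-1\le r\le ke$.

We call the pair $(k,e)$ \emph{admissible} if $b>0$ can be chosen so that, for
$1\le r\le ke$,
\begin{equation}\label{eq:adm}
  P_r(1)=0\quad\Longleftrightarrow\quad r=e-1.
\end{equation}
Then $P$ shares a root with exactly its first $e-1$ derivatives, just as
$(X^k-1)^e$ does. In this section we assume \eqref{eq:adm}, and we deform $P$
into a germ.

\begin{Lem}\label{lem:W}
  There is a polynomial $W=X^{k-1}w(X^k)$, with $\deg w<e$ and $W(\theta)=0$,
  such that
  $$
    W_r(\theta)\ne0\quad(1\le r\le e-2)\qquad\text{and}\qquad
    P_1(1)W_{e-1}(1)\ne eP_e(1)W(1).
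  $$
\end{Lem}

\begin{proof}
  The polynomials $W$ of this shape that vanish at $\theta$ form a vector space,
  and each inequality asks that a linear form be nonzero. So it suffices to
  satisfy the inequalities one at a time. For $W_r(\theta)\ne0$, take
  $W=X^{k-1}(X^k-\theta^k)^r$.

  For the last one, consider $W=X^{k-1}(X^k-1)^j(X^k-\theta^k)$ with
  $1\le j\le e-2$. Then $W(1)=0$ and $W(1+T)=u'u^j(u-b)/k$. Therefore
  $$
    W_{e-1}(1)=\frac ek\,(a_{j+2}-b\,a_{j+1}),\qquad\text{where }
    a_i=\frac1i[T^e]u^i.
  $$
  We have $a_e=k^e/e$, $a_{e-1}=k^{e-1}\kappa$ and
  $a_{e-2}=k^{e-2}(\kappa_2+\frac{e-3}2\kappa^2)$. If $e\ge4$, then
  $a_{e-1}^2>a_ea_{e-2}$, so $W_{e-1}(1)$ cannot vanish for both $j=e-2$ and
  $j=e-3$. If $e=3$, then $P_2(1)=0$ gives $b\kappa=2k$, and
  $a_3-b\,a_2=k^3/3-2k^3\ne0$.
\end{proof}

Fix such a $W$ and put $G=P+sW\in\CC[s][X]$. This polynomial is monic of degree
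$ke$ in $X$, and $G(\zeta s,\zeta X)=G(s,X)$ whenever $\zeta^k=1$. Its roots
$\xi$ are Puiseux series in $s$.

\begin{Lem}\label{lem:G}
  Let $1\le r\le ke$. Then $\ord_sG_r(\xi)\le1$ for every root $\xi$ of $G$, and
  $$
    \sum_\xi\ord_sG_r(\xi)=k\max(e-r,0).
  $$
\end{Lem}

\begin{proof}
  By the symmetry of $G$, it is enough to consider the $e$ roots with constant
  term $1$ or $\theta$, and to show that they contribute $\max(e-r,0)$.

  The root with constant term $1$ is $\xi=1-sW(1)/P_1(1)+\cdots$. By
  \eqref{eq:adm}, $G_r(\xi)$ has order $0$ for $r\ne e-1$. The series
  $$
    G_{e-1}(\xi)=\bigl(W_{e-1}(1)-eP_e(1)W(1)/P_1(1)\bigr)s+\cdots
  $$
  has order $1$.

  The constant $\theta$ is itself a root. The order of
  $G_r(\theta)=P_r(\theta)+sW_r(\theta)$ is $1$ for $r\le e-2$, and $0$ for
  $r\ge e-1$.

  The remaining $e-2$ roots are $\theta+T$, where
  $P_{e-1}(\theta)T^{e-2}=-sW_1(\theta)$ up to terms of higher order. In
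  particular $\ord_sT=1/(e-2)$. For $r\le e-1$ we have
  $$
    G_r(\theta+T)=\binom{e-1}rP_{e-1}(\theta)T^{e-1-r}+sW_r(\theta)+\cdots,
  $$
  and this has order $(e-1-r)/(e-2)$. Indeed, the first term dominates when
  $r\ge2$, and for $r=1$ the two terms add up to $-(e-2)sW_1(\theta)+\cdots$.
  For $r\ge e$ the order is $0$.

  The total is $0+1+(e-1-r)$ for $r\le e-2$, it is $1$ for $r=e-1$, and it is
  $0$ for $r\ge e$.
\end{proof}

\begin{Prop}\label{prop:counter}
  Let $(k,e)$ be admissible and let $n=\ell ke$ with $\ell\ge1$. Then there is a
  reduced, reducible germ of multiplicity $n$ which has the Pl\"ucker function
  of a branch, for every choice of equation and of coordinates with $x=0$ not
  tangent to it.
\end{Prop}

\begin{proof}
  Put $x=s^{k\ell}$, $A=k(\ell+1)$ and $B=A+2k-1$, and let
  $$
    F=s^{keB}\,G\bigl(s,\,s^{-B}(y-s^A)\bigr).
  $$
  As $A\equiv0$ and $B\equiv-1$ modulo $k$, the symmetry of $G$ shows that $F$
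  is a polynomial in $s^k=x^{1/\ell}$ and $y$. Let $f\in\CC[x,y]$ be the product
  of its $\ell$ conjugates. The roots of $F$ are the series $s^A+s^B\xi$. The
  roots of the other conjugates are of the form $\omega s^A+O(s^B)$, where
  $\omega\ne1$ is an $\ell$th root of unity. All roots have order
  $1+1/\ell$ in $x$, so $f$ has multiplicity $n$ and its only tangent is $y=0$.
  The root $s^A+\theta s^B$ has degree at most $k\ell<n$ over $\CC((x))$, so $f$
  is reducible.

  Let $\tilde f$ be any equation of this germ. In any permitted coordinate
  system, the derivative with respect to the second coordinate is a vector field
  $\partial=\psi_1\partial_y+\psi_2\partial_x$ with $\psi_1(0,0)\ne0$. We must
  compute $[f.\partial^r\tilde f\,]$.

  First let $r\le ke$. Substitute $x=s^{k\ell}$ and $y=s^A+s^BX$, and work in
  $R=\CC[X][[s]]$. Every element of $\CC\{x,y\}$ becomes congruent to its
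  constant term modulo $s^2R$. Since $B-A\ge2$, we find, up to a nonzero
  constant factor,
  $$
    \tilde f\in s^M(G+s^2R),\qquad M=(n-ke)A+keB.
  $$
  Furthermore $s^B\partial_y=\partial_X$, and
  $$
    s^B\partial_x=\frac1{k\ell}\Bigl(s^{B-k\ell}\,s\partial_s
      -\bigl(As^{A-k\ell}+Bs^{B-k\ell}X\bigr)\partial_X\Bigr)
  $$
  maps $s^jR$ into $s^{j+2}R$ for every $j$, because $A-k\ell=k\ge2$. Hence,
  again up to a nonzero constant factor,
  $$
    \partial^r\tilde f\in s^{M-rB}(G_r+s^2R).
  $$
  By Lemma \ref{lem:G}, the terms in $s^2R$ do not affect the order at $X=\xi$.
  We sum over the roots of $F$ and of its conjugates, using $v(s)=1/(k\ell)$,
  and obtain
  $$
    [f.\partial^r\tilde f\,]=(n-ke)\,eA+(ke-r)\,eB+\max(e-r,0).
  $$
  This number is finite for $r=1$, so $f$ is reduced.

  If $\ell>1$ and $ke\le r\le n$, we substitute $y=s^AX$ instead. Now $\tilde f$
  is a constant multiple of an element of $s^{nA}((X^\ell-1)^{ke}+sR)$, and
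  $s^A\partial_x$ maps $s^jR$ into $s^{j+1}R$. As in Proposition
  \ref{prop:branch}, the $r$th derivative of $(X^\ell-1)^{ke}$ does not vanish
  at the $\ell$th roots of unity. Therefore
  $[f.\partial^r\tilde f\,]=(n-r)\,eA$.

  We have $\gcd(n,eA)=ke$ and $\gcd(ke,eB)=e$. By \eqref{eq:branch}, the values
  just found are those of a branch with characteristic $(n;eA,eB,eB+1)$ if
  $\ell>1$, and $(n;eB,eB+1)$ if $\ell=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mixing valuations, or The Last Two Derivatives}\label{sec:mixing}

It remains to find enough admissible pairs. It is easy to make $P_{e-1}(1)$
vanish, and the difficulty is to ensure that no other $P_r(1)$ vanishes with it.

\begin{Prop}\label{prop:adm}
  The pair $(2,4)$ is admissible, and so is every pair $(k,p)$ of primes with
  $k\le p$ and $p\ge3$.
\end{Prop}

For the pairs $(2,3)$, $(3,3)$ and $(2,4)$ we take $b=8$, $6$ and $2$. The
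polynomials $P(1+T)$ are then, respectively,
\begin{gather*}
  128T-56T^3-4T^4+6T^5+T^6,\\
  108T-153T^3-99T^4+36T^5+69T^6+36T^7+9T^8+T^9,\\
  -16T+40T^2-44T^4-4T^5+18T^6+8T^7+T^8.
\end{gather*}

From now on, let $e=p\ge5$ and $k\le p$ be primes. Real arguments will deal with
all orders except $p+1$ and $p+2$. For these two we reduce modulo $p$, in the
spirit of \cite{BLSW}. Put
$$
  \nu=p-1,\qquad\beta=b/k,\qquad\beta^*=\frac4{\kappa\nu^2},\qquad
  U_j(m)=[T^j]\phi^m.
$$
Expanding $u(u-b)^\nu$ gives
\begin{equation}\label{eq:alt}
  P_r(1)=k^p\sum_{i=0}^\nu(-1)^it_i,\qquad
  t_i=\binom\nu i\beta^i\,U_{r-p+i}(p-i).
\end{equation}

\begin{Lem}\label{lem:far}
  If $i<\nu$ and $j=r-p+i\ge0$, then
  \begin{equation}\label{eq:ratio}
    t_{i+1}\le\frac{\kappa\beta(\nu-i)^2}{(i+1)(j+1)}\,t_i.
  \end{equation}
  If $0<\beta<\beta^*$, $1\le r\le kp$ and $|r-p|\ge3$, then $P_r(1)\ne0$.
\end{Lem}

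\begin{proof}
  For $i\ge1$ we have
  $(i+1)\kappa_{i+1}\le(k-1)\kappa_i\le\kappa\,[T^i]\phi^2$. So each coefficient
  of $\phi'$ is at most the corresponding coefficient of $\kappa\phi^2$. For
  $m\ge2$ it follows that
  $$
    (j+1)U_{j+1}(m-1)=(m-1)[T^j]\phi^{m-2}\phi'\le(m-1)\kappa\,U_j(m),
  $$
  and $m=p-i$ gives \eqref{eq:ratio}.

  If $|r-p|\ge3$, then $(i+1)(j+1)\ge4$, and the factor in \eqref{eq:ratio} is
  less than $1$. The terms of \eqref{eq:alt} with $j<0$ vanish, and the first
  $t_i$ with $j\ge0$ is positive. Hence the alternating sum is nonzero.
\end{proof}

For $r=p-1$, formula \eqref{eq:alt} reads $P_{p-1}(1)=-\nu k^p\beta\,q(\beta)$,
where
$$
  q(\beta)=\sum_{j=0}^{\nu-1}(-1)^j\tau_j,\qquad
  \tau_j=\frac1\nu\binom\nu{j+1}\beta^j\,U_j(\nu-j).
$$

\begin{Lem}\label{lem:zero}
  The polynomial $q$ has a zero $\beta_0$ with $0<\beta_0<\beta^*$.
\end{Lem}

\begin{proof}
  As $q(0)=1$, it suffices to show that $q(\beta^*)<0$. So let $\beta=\beta^*$.
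  By \eqref{eq:ratio},
  $$
    \tau_{j+1}\le\frac{4(\nu-j-1)^2}{\nu^2(j+1)(j+2)}\,\tau_j,
  $$
  so the $\tau_j$ decrease for $j\ge1$. We have $U_1(m)=m\kappa$ and
  $U_2(m)=m\kappa_2+\binom m2\kappa^2$, and hence
  $$
    \tau_1=\frac{2(\nu-1)^2}{\nu^2},\qquad
    \tau_2\le\frac{4(\nu-1)(\nu-2)^2(3\nu-5)}{9\nu^4}.
  $$
  This gives
  \begin{equation}\label{eq:three}
    9\nu^4(1-\tau_1+\tau_2)\le3\nu^4-44\nu^3+178\nu^2-208\nu+80.
  \end{equation}

  If $\nu=4$, then $\tau_1=9/8$ and $\tau_2=(1+2\kappa_2/\kappa^2)/16$. For
  $k=2,3$ we have $\tau_2<1/8$, and for $k=5$ we have $\tau_2=1/8$ and
  $\tau_3>0$. So $q=1-\tau_1+\tau_2-\tau_3<0$.

  If $\nu=6$, then the right hand side of \eqref{eq:three} is $-376$, and
  $q\le1-\tau_1+\tau_2<0$.

  Finally, let $\nu\ge10$. From $U_3(m)\ge\binom m3\kappa^3$ and
  $\tau_4\le\tau_3(\nu-4)^2/(5\nu^2)$ we get
  $$
    45\nu^8(\tau_3-\tau_4)\ge
    16(\nu-1)(\nu-2)(\nu-3)^2(\nu-4)(\nu-5)(\nu^2+2\nu-4).
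  $$
  We combine this with \eqref{eq:three} and with
  $q\le1-\tau_1+\tau_2-\tau_3+\tau_4$. The result is
  \begin{multline*}
    -45\nu^8q\ge\nu^6(\nu-18)^2+\nu^4(226\nu^2-1328\nu-8896)\\
    +\nu^2(46016\nu-85120)+(71808\nu-23040).
  \end{multline*}
  For $\nu\ge10$ the first summand is nonnegative and the other three are
  positive.
\end{proof}

We now fix $b=k\beta_0$, so that $P_{p-1}(1)=0$. By Lemma \ref{lem:far}, only the
orders $p-2$, $p$, $p+1$ and $p+2$ are left.

\begin{Lem}\label{lem:rolle}
  We have $P_{p-2}(1)\ne0$ and $P_p(1)\ne0$.
\end{Lem}

\begin{proof}
  We argue as in \cite[\S5]{GG2}. Every nonzero derivative of $P$ has the form
  $X^ah(X^k)$ with $0\le a<k$, where all roots of $h$ lie in $(0,\theta^k]$ and
  those other than $\theta^k$ are simple. This holds for $P$ itself, and it is
  preserved by differentiation: Rolle's theorem on $[0,\theta]$, together with
  the multiplicity at $\theta$, accounts for all roots of the next $h$. So $1$
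  is not a multiple root of any nonzero derivative, and two consecutive values
  $P_r(1)$ and $P_{r+1}(1)$ with $r<kp$ cannot both vanish.
\end{proof}

For the last two orders we fix an extension of the $p$-adic valuation to the
algebraic numbers.

\begin{Lem}\label{lem:small}
  If $k<p$, then $P_{p+1}(1)\ne0$ and $P_{p+2}(1)\ne0$.
\end{Lem}

\begin{proof}
  Put $z=1/(1+b)$, so that $0<z<1$. Since $\nu$ is even,
  \begin{equation}\label{eq:z}
    z^\nu P_r(1)=\sum_{j=0}^\nu\binom\nu j(-z)^j
    \left[\binom{kj+k}r-\binom{kj}r\right].
  \end{equation}
  We regard the right hand side as an element of $\ZZ[z]$, and recall that
  $\binom\nu j\equiv(-1)^j$ modulo $p$.

  Let $r=p-1$. Modulo $p$, the number $\binom m{p-1}$ is $1$ if $m\equiv-1$, and
  $0$ otherwise. So \eqref{eq:z} is congruent to $z^{j_0-1}(1-z)$, where
  $kj_0\equiv-1$ and $0<j_0<p$. It is also divisible by $1-z$ in $\ZZ[z]$,
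  because $[T^{p-1}]u^p=0$. Our $z$ is a root of the quotient, which is
  congruent to $z^{j_0-1}$. Therefore $z$ is not a $p$-adic unit.

  Now let $r=p+i$ with $i\in\{1,2\}$, and note that $k\le p-2$. By Lucas'
  theorem, the coefficient of $z^\nu$ in \eqref{eq:z} is congruent to
  $$
    \binom{kp}{p+i}-\binom{(k-1)p+(p-k)}{p+i}\equiv-(k-1)\binom{p-k}i\not\equiv0.
  $$
  The lowest nonzero coefficient is $\pm\binom\nu j\binom mr$, where $m=kj+k$ is
  the least multiple of $k$ with $m\ge r$. Since $p\le r\le m<2p$, this
  coefficient is also prime to $p$. So every nonzero root of \eqref{eq:z} is a
  $p$-adic unit, and $z$ is not a root.
\end{proof}

\begin{Lem}\label{lem:square}
  If $k=p$, then $P_{p+1}(1)\ne0$ and $P_{p+2}(1)\ne0$.
\end{Lem}

\begin{proof}
  For $i\le p-2$, the number $\kappa_i$ is an integer congruent to
  $(-1)^i/(i+1)$ modulo $p$, and $\kappa_{p-2}=1$. Hence $\nu q$ lies in
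  $\ZZ[\beta]$, with leading coefficient $-1$ and constant term $p-1$. It
  follows that $\beta_0$ is an algebraic integer and that all its conjugates are
  $p$-adic units. As $0<\beta_0<\beta^*<1$, it is irrational.

  Modulo $p$ and $T^{p-1}$ we have $\phi\equiv\log(1+T)/T$ and $\phi^p\equiv1$.
  So for $j\le p-2$,
  $$
    U_j(p-1-j)\equiv[T^j]\Bigl(\frac T{\log(1+T)}\Bigr)^{j+1}
    =\Res_{Z=0}\frac{e^Z\,dZ}{Z^{j+1}}=\frac1{j!}.
  $$
  Thus $-\nu q$ is congruent to $E=\sum_{j=0}^{p-2}\beta^j/j!$. This polynomial
  has no multiple root modulo $p$, because $E-E'=\beta^{p-2}/(p-2)!$ and
  $E(0)=1$. Consequently the conjugates of $\beta_0$ have distinct residues, and
  there are at least two of them.

  Write $u/p=L+T^p/p$, where $L\in\ZZ[T]$ and $L\equiv T-T^2/2+\cdots$. Then
  $P(1+T)=p^pS(L+T^p/p)$, with
  $$
    S(Y)=Y(Y-\beta)^{p-1}\equiv\beta^{p-1}Y+\beta^{p-2}Y^2+\beta^{p-3}Y^3+\cdots.
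  $$
  For $0\le i<p$, Taylor's formula gives
  $p^{1-p}P_{p+i}(1)=p\,[T^{p+i}]S(L)+[T^i]S'(L)$. We obtain the following
  congruences in $\ZZ[\beta]$:
  $$
    p^{1-p}P_{p+1}(1)\equiv2\beta^{p-2},\qquad
    p^{1-p}P_{p+2}(1)\equiv\beta^{p-3}(3-\beta).
  $$
  The first polynomial does not vanish at the unit $\beta_0$. If the second did,
  it would vanish at all conjugates of $\beta_0$, and these would all have
  residue $3$. This contradicts the previous paragraph.
\end{proof}

Lemmas \ref{lem:far}--\ref{lem:square} prove Proposition \ref{prop:adm}. We have
now collected everything needed for the first theorem.

\begin{ThmA}
  The Question has a positive answer for all germs of multiplicity $n$ if and
  only if $n$ is a prime or $n=4$.
\end{ThmA}

\begin{proof}
  Let $n$ be a prime or $4$. The Conjecture holds in degree $n$ by \cite{BLSW},
  since $n$ is a prime power. As $e_1$ is a proper divisor of $n$, we have
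  $e_1\le2$. So Proposition \ref{prop:positive} applies.

  Let $n\ne4$ be composite. If $n$ is a power of $2$, take $(k,e)=(2,4)$.
  Otherwise let $e$ be the largest prime factor of $n$, and let $k$ be a prime
  factor of $n/e$. In both cases $ke$ divides $n$, and $(k,e)$ is admissible by
  Proposition \ref{prop:adm}. Proposition \ref{prop:counter} then gives a
  counter-example of multiplicity $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computational aspects}\label{sec:comp}

None of the proofs relies on a computer, and the smallest counter-example can be
checked by hand. Take $k=2$, $e=3$, $\ell=1$ and
$$
  P=(X^2-1)(X^2-9)^2,\qquad W=X(X^2-9).
$$
The inequalities of Lemma \ref{lem:W} read $18\ne0$ and $384\ne1344$. After the
change of coordinates $y\mapsto y+x^2$, Proposition \ref{prop:counter} yields the
germ \eqref{eq:example}. Its Pl\"ucker function is
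$$
  \bigl(\pi(1),\ldots,\pi(6)\bigr)=(107,\,85,\,63,\,42,\,21,\,0),
$$
which by \eqref{eq:branch} belongs to the characteristic $(6;21,22)$. The first
value can be confirmed independently. The three branches have Milnor number $6$
and pairwise intersection numbers $14$, $14$ and $15$. So the germ has Milnor
number $18+2\cdot43-2=102$, and $\pi(1)=102+6-1$.

For a Weierstrass polynomial $f$, the number $\pi_{f^N}(r)$ is the order in $x$
of the resultant of $f^N$ and $(f^N)_r$ with respect to $y$. By Proposition
\ref{prop:branch}, the only candidate for the characteristic of $\gamma$ can be
read off from the differences of these numbers. Theorem B is therefore a finite
test that needs no Puiseux expansions. With our bound on $N$ it is not a
practical one. The value $N=1$ fails by Theorem A, and we do not know whether
some fixed value, such as $N=2$, works in all multiplicities.

All our counter-examples imitate branches with at least two characteristic
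exponents. If one restricts the Question to branches $\gamma$ with a single
characteristic exponent, then Proposition \ref{prop:positive} gives a positive
answer in every multiplicity for which the Conjecture is known, and in particular
for $n<20$. In the other multiplicities, this restricted question remains open.

\end{document}
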